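\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dmsq}{\Delta m^2}
\newcommand{\cN}{{\cal N}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Prospective constraints on flavor-dependent long range forces
from stimulated emission by supernova neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We examine the neutronization burst of a supernova in the presence of an
$L_e-L_\mu$ or $L_e-L_\tau$ force of strength $\alpha$ and range
$R\gtrsim 1$~AU. For normal ordering the burst occupies the heaviest
neutrino eigenstate, so it amplifies longitudinal gauge bosons as a maser
does. We calculate the gain and show, in kinetic theory, that energy
conservation forces this state to be depleted when
$\alpha\gtrsim 2\times10^{-60}\,({\rm AU}/R)^2$. This gives a lower bound
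on the $\nu_e$ survival probability without solving the nonlinear
evolution. For a typical progenitor, a measured probability below $0.10$
(the standard value is $0.022$) would imply
$\alpha<5\times10^{-60}\,({\rm AU}/R)^2$, more than six orders of magnitude
below the present limits from oscillations and neutrino decay. The
derivation assumes a bound on the smooth potential generated by the burst,
which we support by an estimate. The constraint needs a future galactic
supernova and does not follow from existing data.
\end{abstract}

\section{Introduction}
\label{intro}

If $L_e-L_\beta$ ($\beta=\mu,\tau$) is gauged by a boson of coupling $g$
and very small mass $m$, electrons exert on neutrinos a long range (LR)
force of strength $\alpha=g^2/4\pi$ and range $R=1/m$ \cite{jm,gm}.
Bandyopadhyay, Dighe and Joshipura \cite{bdj} fitted the solar and KamLAND
data with three generations and found $\alpha_{e\mu}<3.4\times10^{-53}$ and
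$\alpha_{e\tau}<2.5\times10^{-53}$ at $3\sigma$ for $R\gg1$~AU. Their
limits tighten to about $2\times10^{-55}$ if the whole galaxy contributes.
A global fit \cite{coloma} and the DeepCore data \cite{garg} have since
given limits within roughly an order of magnitude of these. Much stronger
ones were claimed from high energy astrophysical neutrinos \cite{ba}, but
they do not survive a full calculation of the transport \cite{transport}.

Dror \cite{dror} pointed out a different effect. Neutrino mixing violates
$L_e-L_\beta$, so a neutrino can decay by emitting the longitudinal mode of
the boson. The rate is set by
\beq
f\equiv m/g=(4\pi\alpha R^2)^{-1/2}\;.
\label{fdef}
\eeq
For hierarchical Majorana masses the $\nu_3$ width is about
$0.29\,m_3^3/(16\pi f^2)$. The cosmological lifetime limit that Dror used
has since been relaxed \cite{chen}, and a complete Boltzmann calculation
now gives $\tau_3>3.8\times10^6$~s at 95\% for $m_3=0.05$~eV \cite{ht}.
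This translates into $f\gtrsim60$~MeV, or
\beq
\alpha\lesssim3\times10^{-53}\,({\rm AU}/R)^2\;,
\label{cmb}
\eeq
which is stronger than the oscillation limits beyond a few AU.

We show that in a supernova the same emission is stimulated and grows
exponentially. The neutronization burst is then sensitive to $f$ as large
as $170$~GeV.

\section{LR potential due to the neutrinos}
\label{formalism}

The relevant wave numbers are $k\sim10^{-10}$~eV, while
$m\lesssim10^{-18}$~eV. Up to corrections of order $m/k$, the transverse
modes decouple and the longitudinal mode is $gX_\mu=\partial_\mu\theta$,
with
\beq
{\cal L}=\tfrac12f^2(\partial\theta)^2-J^\mu\partial_\mu\theta\;,\qquad
f^2\,\Box\theta=\partial_\mu J^\mu\;.
\label{eom}
\eeq
Here $J^\mu$ is the $L_e-L_\beta$ current. Any scalar that generates $m$ is
taken to be heavy enough for $f$ to be constant. Only flavor conversion
contributes to $\partial_\mu J^\mu$, so the stellar plasma does not absorb
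$\theta$ waves.

We label a radially moving neutrino by its energy $E$ and its retarded time
$\xi=t-r$. Its Hamiltonian in the flavor basis is
\beq
H=U\,{\rm Diag}(0,\Delta_{21},\Delta_{31})\,U^\dagger
+{\rm Diag}(V_{cc},0,0)+(V_{\rm stat}+\partial_r\theta)\,Q\;.
\label{ham}
\eeq
Here $\Delta_{ij}=\dmsq_{ij}/2E$, the charge matrix is
$Q={\rm Diag}(1,-1,0)$ or ${\rm Diag}(1,0,-1)$, $V_{\rm stat}$ is the
static LR potential of the electrons, and $\partial_r$ is taken at fixed
$\xi$. Helicity flips are suppressed by $m_\nu/E$, so neither the absolute
masses nor their Dirac or Majorana nature matter.

We split $\theta$ into a smooth part and waves. The smooth part contributes
a potential $V_s$, and we write $V=V_{\rm stat}+V_s$. The eigenstates of
$H$ without the waves are numbered $1,2,3$ in increasing energy, with gaps
$\omega_{ij}$ and charge matrix elements $Q_{ij}$. We take normal ordering,
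with \cite{nufit} $\dmsq_{31}=2.5\times10^{-3}$~eV$^2$,
$\dmsq_{21}=7.5\times10^{-5}$~eV$^2$, $|\cos2\theta_{23}|\le0.18$ and
\beq
a_i\equiv|U_{ei}|^2=(0.675,\;0.303,\;0.022)\;.
\eeq

The burst is a spherical shell $0\le\xi\le T$, with $T=20$~ms. It consists
of a part common to all flavors, which no flavor evolution can change, and
an excess of $\nu_e$ numbering $F(\xi,E)\,d\xi\,dE$. The corresponding
antineutrino excess $\bar F$ is small, and ordinary collective oscillations
are absent for an iron core \cite{hrsw}. Let $p_i(\xi,E;r)$ be the
populations of the $\nu_e$ excess. It is born with $p=(0,0,1)$. If it
arrives with populations $p_i^E$ and does not cross the Earth, its survival
probability is $P_{ee}=\sum_ia_ip_i^E$. Standard adiabatic propagation
gives $P_{ee}=a_3$, and the $\nu_e$ peak disappears \cite{ds,kach}.

We examine the burst near a radius $r_0\ge10^5$~km and make two
assumptions.
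\begin{itemize}
\item[(A)] For $r_0\le r\le1.1\,r_0$, the potentials satisfy
$V_{cc}\le2\times10^{-12}$~eV and $|V|\le2\times10^{-11}$~eV.
\item[(B)] For $r\ge r_0$, kinetic theory applies: neutrinos follow the
smooth potentials adiabatically, and the waves have random phases and cause
transitions at the golden rule rate.
\end{itemize}
The bound becomes stronger if (B) also holds inside $r_0$, and we give both
versions. The scales behind (B) are given in Sec.~\ref{growth}, and (A) is
discussed in Secs.~\ref{constraints} and \ref{smooth}.

\section{Gain and populations of the burst neutrinos}
\label{analytic}

\subsection{Growth of the waves}
\label{growth}

Consider a mode of momentum $k$ and occupation number $\cN$, whose
direction has cosine $\mu$ with the outward radial direction. A neutrino
sees it at the frequency $\Omega=k(1-\mu)$. The canonical field is
$f\theta$, so in a volume ${\cal V}$ the rate of $\nu_i\to\nu_j$ with
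emission into this mode is
\beq
2\pi\,\frac{\Omega^2|Q_{ij}|^2}{2k{\cal V}f^2}\,
\delta(\Omega-\omega_{ij})\,(\cN+1)\;.
\label{golden}
\eeq
The absorption rate has $\cN$ in place of $\cN+1$. Recoil is negligible,
since $k/E\lesssim10^{-17}$.

If $n_i$ are the neutrino occupation numbers, the net statistical factor is
\beq
n_i(1-n_j)(\cN+1)-n_j(1-n_i)\,\cN=(n_i-n_j)(\cN+1)+n_j(1-n_i)\;.
\eeq
The last term is not negative, and the common part of the burst cancels in
$n_i-n_j$. We now sum (\ref{golden}) over the excess, whose density per
unit energy is $F/4\pi r^2$. Using $d\xi/dt=\Omega/k$ along the ray, and
Eq.~(\ref{fdef}), we get
\beq
\frac{d\ln(1+\cN)}{d\xi}\;\ge\;\gamma\equiv
\frac{\pi\alpha R^2}{r^2}\sum_{i>j}\int dE\,F\,|Q_{ij}|^2\,(p_i-p_j)\,
\Omega\,\delta(\Omega-\omega_{ij})\;.
\label{gain}
\eeq
A similar term with $\bar F$ is understood in $\gamma$. A ray that has
crossed the shell therefore has $1+\cN\ge e^G$, where
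$G=\int_0^T\gamma\,d\xi$.

The coefficient $\gamma$ can be checked directly from Eq.~(\ref{eom}). For
radial waves in a locally plane shell,
$\Box=\partial_r(2\partial_\xi-\partial_r)$. For
$\theta\propto e^{-i\Omega r}$, the linear response to (\ref{ham}) is
$\delta\langle Q\rangle=\chi\,\partial_r\theta$, and one finds
\beq
\partial_\xi\theta=-\frac{i\Omega}{2}
\left[1+\int\frac{dE\,F\,\chi}{4\pi r^2f^2}\right]\theta\;,\qquad
\chi=\sum_{i\ne j}\frac{|Q_{ij}|^2(p_j-p_i)}{\Omega-\omega_{ij}+i0}\;.
\eeq
Hence $\partial_\xi\ln|\theta|^2=\gamma$. This equation is of first order
in $\xi$, so the gain per wavelength need not be small. What is required is
that conditions change little over a distance $G/\delta\omega$, where
$\delta\omega$ is the spread of the gaps. In our application $G$ is a few
hundred and $1/\delta\omega\approx3$~km, so this distance is of order
$10^3~{\rm km}\ll r_0$. The waves start from vacuum fluctuations in a very
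large number of modes, which is why their phases are taken to be random.

\subsection{Upper bound on the inversion}
\label{inversion}

We label a ray by its direction $\hat k$, its impact parameter ${\bf b}$,
and the time $t_c$ at which it would pass closest to the center. We select
the rays of all directions with
\beq
b\le r_0/10\;,\qquad 0\le t_c-2r_0-T\le r_0/10\;.
\eeq
They cross the shell while moving inward, and meet the slice $\xi$ where
$r+\sqrt{r^2-b^2}=t_c-\xi$. Since $T\le0.06\,r_0$, they do so at
$r_0\le r\le1.1\,r_0$, with $1.99<1-\mu\le2$. We also select the momenta
\beq
k_1\le k\le k_2\;,\qquad k_1=\frac{\dmsq_{31}}{4\times20~{\rm MeV}}\;,
\qquad \ell\equiv\ln\frac{k_2}{k_1}=\ln2\;.
\eeq
An overline will denote the uniform average over $\hat k$, ${\bf b}$, $t_c$
and $\ln k$.

The number of modes is $k^2dk\,d^2\hat k\,d^2b\,dt_c/(2\pi)^3$. The
selected ones therefore carry away an energy of at least
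$\ell\,k_1^4(r_0/10)^3\,\overline{\cN}/2\pi$. This energy comes from the
neutrinos with $\xi\le T$, so it is certainly less than
${\cal E}_0=10^{53}$~erg. The logarithm is concave, and hence
\beq
\overline G\;\le\;\overline{\ln(1+\cN)}\;\le\;
\Lambda\equiv\ln\left[1+\frac{2\pi{\cal E}_0}{\ell\,k_1^4\,(r_0/10)^3}\right]\;.
\label{Lambda}
\eeq
For $r_0=10^5$~km, $\Lambda=154$. A factor of ten inside the logarithm
would change it by 1.5\%.

The path of a ray does not depend on $k$, so the average of (\ref{gain})
over $\ln k$ can be done exactly. The integral
$\int(dk/k)\,\Omega\,\delta(\Omega-\omega_{ij})\equiv I_{ij}$ equals one if
$k_1<\omega_{ij}/(1-\mu)<k_2$ and vanishes otherwise. For $j=1,2$ we define
along each ray
\beq
w_j=\frac{F\,|Q_{3j}|^2\,I_{3j}}{r^2}\;,\qquad D_j=p_3-p_j\;,\qquad
W=\overline{\int d\xi\,dE\,(w_1+w_2)}\;.
\label{weights}
\eeq
Two other terms enter $\overline G$: the antineutrino excess, and the
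$2\leftrightarrow1$ transition. The latter has
$\omega_{21}\le\Delta_{21}+2|V|+V_{cc}$, so by (A) it is resonant only for
the very few neutrinos below 2~MeV. Let $\epsilon W$ be the total weight of
these two terms, defined as in (\ref{weights}) and with $|\bar F|$ for
antineutrinos. No population difference exceeds one in magnitude, so
Eq.~(\ref{Lambda}) gives
\beq
\frac1W\;\overline{\int d\xi\,dE\,(w_1D_1+w_2D_2)}\;\le\;
\frac{\alpha_*}{\alpha}+\epsilon\;,\qquad
\alpha_*\equiv\frac{\ell\,\Lambda}{\pi R^2\,W}\;.
\label{clamp}
\eeq
The left side equals one for the standard populations $p=(0,0,1)$. These
are thus impossible for $\alpha>\alpha_*/(1-\epsilon)$.

\subsection{Lower bound on the survival probability}
\label{survival}

It remains to show that later transitions cannot restore the standard
signal. Spontaneous decays on the way to the Earth affect less than 1\% of
the burst for couplings allowed by (\ref{cmb}), and we neglect them.
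Stimulated emission and absorption have equal rates, so
\beq
\frac{dp_i}{dr}=\sum_j\Gamma_{ij}\,(p_j-p_i)\;,\qquad
\Gamma_{ij}=\Gamma_{ji}\ge0\;.
\label{rate}
\eeq
We allow the $\Gamma_{ij}$ to be arbitrary functions of $r$, $\xi$ and $E$.
The solution is a limit of successive steps, each of which moves two
populations part of the way to their mean. This has three consequences.
\begin{itemize}
\item[(i)] The largest population never increases, and the smallest never
decreases.
\item[(ii)] The mean of two populations is at most $\frac12$, so
$\max(p_i,\frac12)$ never increases.
\item[(iii)] If the evolution starts from $(0,0,1)$, then
$p_1,p_2\le\frac12$ by (ii). The mean of $p_3$ with either of them is then
at least $\frac14$, so $p_3\ge\frac14$.
\end{itemize}
(Restrictions of this kind on pairwise equalization are known
\cite{zylka}.)

With $A=a_2-a_3$ and $B=a_1-a_2>A$, we can write
\beq
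P_{ee}=a_3+A\,(1-p_3^E)+B\,p_1^E\;.
\eeq
Let $p$ be the populations of the same neutrinos at any radius $r\ge r_0$.
Whatever happened inside $r_0$, (ii) gives
\beq
1-p_3^E\;\ge\;\min(1-p_3,\tfrac12)\;\ge\;\tfrac12(1-p_3)
\;\ge\;\tfrac14(1-D_j)\;,
\eeq
where the last step uses $p_j\le1-p_3$.

If (B) also holds inside $r_0$, then (iii) confines $p$ to a pentagon. Its
corners are $(0,0,1)$, $(\frac12,0,\frac12)$, $(\frac12,\frac14,\frac14)$
and their images under $1\leftrightarrow2$. By (i),
$P_{ee}-a_3\ge A\,s(p)$ with $s(p)=1-\max_ip_i+\min_ip_i$. At the three
corners $s=0,\frac12,\frac34$, while $\frac12(1-D_j)$ is at most
$0,\frac12,\frac58$. Since $s$ is concave and $D_j$ is linear,
$s\ge\frac12(1-D_j)$ on the whole pentagon.

In both cases we have, for $j=1$ and for $j=2$,
\beq
P_{ee}\ge a_3+\kappa A\,(1-D_j)\;,\qquad
\kappa=\begin{cases}
\frac12&\text{if (B) holds at all radii,}\\
\frac14&\text{for arbitrary populations at }r_0\,.
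\end{cases}
\eeq
We multiply by $w_j/W$, sum over $j$, integrate over $\xi$ and $E$, and
average over the rays. With Eq.~(\ref{clamp}) this gives our main result,
\beq
\langle P_{ee}\rangle\;\ge\;|U_{e3}|^2
+\kappa\left(|U_{e2}|^2-|U_{e3}|^2\right)
\left(1-\epsilon-\frac{\alpha_*}{\alpha}\right)\;,
\label{main}
\eeq
where $\langle\cdot\rangle$ is the average over the burst with the weight
$\overline{w_1+w_2}$. This is only a lower bound: complete equalization of
the populations would give $P_{ee}=1/3$.

\section{Constraints from a galactic supernova}
\label{constraints}

We first evaluate the weight. For negligible potentials both transitions
select $10\lesssim E\lesssim20$~MeV, and
$\sigma^2\equiv|Q_{31}|^2+|Q_{32}|^2$ is the variance of $Q$ in the state
$\nu_3$:
\beq
\sigma^2=|U_{e3}|^2+|U_{\beta3}|^2
-\left(|U_{e3}|^2-|U_{\beta3}|^2\right)^2=0.28\text{--}0.29\;.
\eeq
This holds for both symmetries and any CP phase.

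For $|V|\gg\Delta_{21}$, $\nu_e$ decouples at leading order in
$\theta_{13}$. The transition within the $\nu_\mu$--$\nu_\tau$ sector then
has
\beq
\omega=\Delta_{31}\sqrt Y\;,\qquad
|Q_{3j}|^2=\frac{\sin^22\theta_{23}}{4Y}\;,\qquad
Y=1\pm2y\cos2\theta_{23}+y^2\;,
\eeq
with $y=V/\Delta_{31}$. By (A), $|y|\le0.32$ up to 20~MeV, so
$Y\le1.22$. The selected energies move by about 10\% at most, and
$|Q_{3j}|^2\gtrsim0.2$. Thus $\langle P_{ee}\rangle$ is essentially the
mean survival probability between 10 and 20~MeV. If $N_b$ is the excess
number in this range, a conservative value of the weight is
$W=0.2\,N_b/(1.1\,r_0)^2$.

The burst carries about $2\times10^{51}$~erg in 20~ms at a mean energy near
12~MeV, with little dependence on the progenitor \cite{kach,janka}. This is
$10^{56}$ neutrinos, about half of them in our range, so we take
$N_b=5\times10^{55}$. The other species have barely begun to rise, and we
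adopt $\epsilon=0.05$. The typical profile
$\rho Y_e\approx2\times10^4\,(10^4~{\rm km}/r)^3$~g/cm$^3$ \cite{ds} gives
$V_{cc}=1.5\times10^{-12}$~eV at $10^5$~km, in agreement with (A). A denser
envelope needs a larger $r_0$. Equation~(\ref{clamp}) now gives
\beq
\alpha_*=1.8\times10^{-60}\left(\frac{\rm AU}{R}\right)^2
\left(\frac{r_0}{10^5~{\rm km}}\right)^2\frac{5\times10^{55}}{N_b}\;.
\label{alphastar}
\eeq

Suppose that the peak is found to be suppressed, with
$\langle P_{ee}\rangle<0.10$. For $\kappa=\frac12$, Eq.~(\ref{main})
requires $\alpha_*/\alpha>0.39$, that is,
\beq
\alpha_{e\mu},\,\alpha_{e\tau}\;<\;\alpha_{\rm lim}
=4.7\times10^{-60}\,({\rm AU}/R)^2\;,\qquad f>170~{\rm GeV}\;.
\label{limit}
\eeq
For $\kappa=\frac14$ the same limit follows from
$\langle P_{ee}\rangle<0.06$.

To exclude a coupling far above $\alpha_{\rm lim}$, we apply (\ref{main})
at $r_0=(\alpha/\alpha_{\rm lim})^{1/2}\times10^5$~km. The unsaturated gain
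there is the same as before and $\Lambda$ is slightly smaller. The growth
equation is therefore never used at gains beyond those considered in
Sec.~\ref{growth}.

DUNE is expected to separate $P_{ee}=0.022$ from the inverted ordering
value $0.30$ at $6\sigma$ or better \cite{sarmah}. The signal is linear in
$P_{ee}$, so for the same supernova $0.10$ would be separated from $0.022$
at roughly $1.7\sigma$. The significance grows inversely with the distance,
and the energy cut reduces it somewhat. This is only a guide, as we have
not made a detector analysis. For inverted ordering no suppression is
expected, and the method gives no limit.

\section{Smooth potential from the burst}
\label{smooth}

We now return to the condition on $V$ in (A). With $10^{58}$ electrons in
the star and $r_0$ chosen as above, $V_{\rm stat}<10^{-12}$~eV for all
allowed $\alpha$ and $R\gtrsim1$~AU. The potential $V_s$ is larger.

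Suppose that the mean charge of the excess drops by $\Delta Q$ at a radius
$r_c$. For $r>r_c$ the retarded solution of (\ref{eom}) is
$\theta=-\Delta Q\,N'/(8\pi f^2r_c\,r)$, where $N'$ is the excess emitted
between $\xi-2r_c$ and $\xi$. We take $N'=2\times10^{56}$ to include the
infall phase. For $\alpha\ge\alpha_{\rm lim}$ and our choice of $r_0$,
\beq
V_s(r_0)=\frac{\alpha R^2N'\,\Delta Q}{2r_c\,r_0^2}
\approx2\times10^{-11}~{\rm eV}\;\Delta Q\;\frac{10^4~{\rm km}}{r_c}\;.
\label{vs}
\eeq
The standard resonance has $\Delta Q\approx1.5$ and
$r_c\approx2.4\times10^4$~km. It gives $V_s\approx1.3\times10^{-11}$~eV,
which satisfies (A). Since $V_s$ is positive, it adds to $V_{cc}$ and
pushes the resonance outward.

Stimulated emission might instead convert the burst deeper in the star, but
the same positive potential opposes this. If a fraction $x$ has converted
by the radius $r$, then $V_s\sim x\Sigma/(f^2r)$, where $\Sigma$ is the
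column density of the excess. Well inside the resonance,
$\sigma^2\lesssim2.5\,|U_{e3}|^2\Delta_{31}^2/(V_{cc}+V_s)^2$. Using
$(V_{cc}+V_s)^2\ge4V_{cc}V_s$, the gain is
\beq
G\sim\frac{\pi\sigma^2\Sigma}{f^2}\lesssim
\frac{0.04\,\Delta_{31}^2\,r}{x\,V_{cc}}
\approx\frac{15}{x}\left(\frac{r}{10^4~{\rm km}}\right)^4\;,
\eeq
independently of $\alpha$. Appreciable conversion needs $G\sim10^2$, so it
occurs at $r_c\gtrsim10^4$~km. Equalization of the flavors has
$\Delta Q=1$, and (\ref{vs}) again satisfies (A), though with little
margin.

This last argument is an order of magnitude estimate and not a proof, which
is why (A) is listed as an assumption. A failure of (A) through deep
conversion would itself move part of the burst out of the heaviest state
and raise $P_{ee}$. We have not derived a bound for that case.

\section{Concluding remarks}
\label{summary}

For normal ordering, the neutronization burst amplifies the longitudinal
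mode of an $L_e-L_{\mu,\tau}$ gauge boson, and energy conservation limits
the inversion that can survive. Under the assumptions of
Sec.~\ref{formalism}, any coupling between (\ref{limit}) and the present
limit (\ref{cmb}) raises $\langle P_{ee}\rangle$ from $0.022$ to at least
$0.10$, or to at least $0.06$ if the populations reaching $r_0$ are left
arbitrary. One sufficiently close supernova would therefore either reveal
this effect or improve the limit on $\alpha$ by more than six orders of
magnitude. The burst of SN~1987A was not identified in the data, so we do
not improve any limit from existing data.

The idea of stimulated neutrino decay is due to Kaiser, Malaney and
Starkman \cite{kms}, and it has been applied to the Sun \cite{sunlase}.
Those papers already note that the process stops when the populations
become equal. Collective flavor instabilities have been described in
similar terms \cite{flavomon}. What we add is the application to LR forces
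and to the supernova burst, and the bounds (\ref{clamp}) and (\ref{main}).

Two earlier studies use the same burst. Spontaneous decay in flight can
also restore the peak, for $\tau_3/m_3\lesssim10^6$--$10^7$~s/eV
\cite{gms}, whereas (\ref{limit}) corresponds to about
$5\times10^{14}$~s/eV. Dighe, Sahoo and Sen \cite{dss} recently considered
the static $L_e-L_\mu$ potential, which acts through the mixing angles at
the Earth. At $\alpha_{\rm lim}$ the solar potential there is below
$10^{-20}$~eV, eight orders of magnitude smaller than $\Delta_{21}$.

Among other probes, collider data reach $f\sim1$~GeV if the boson has a
Stueckelberg mass with no accompanying light scalar \cite{ehkt}. In
$\alpha$ this is still four orders of magnitude short of (\ref{limit}). A
reach comparable to ours, or greater, might follow from a future
cosmological detection of the neutrino mass \cite{dror}. Unlike
(\ref{limit}), it would depend on the history of the relic neutrinos.

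\end{document}
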